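\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}

\title{Engineering diabaticity at an avoided crossing of unknown position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diabatic passage through an avoided crossing when its position is unknown and only the detuning is controlled. Chasseur \emph{et al.} [Phys. Rev. A \textbf{91}, 043421 (2015)] suppress the transition by adding to a linear sweep a fast, strong oscillation that is timed to the crossing. We prove that neither the timing nor a fast, strong drive is needed. A slow sweep augmented by a weak tone and its second harmonic makes the transition probability arbitrarily small, simultaneously for all positions and all gaps in any interval $[\Delta_1,\Delta_2]$ with $\Delta_1>0$. The slew rate and the amplitude and frequency of the modulation can all be taken arbitrarily small. For a known gap we also construct a periodic modulation that works for all positions at any prescribed mean velocity. Finally, we show that the condition $\Delta_1>0$ is necessary: a periodic modulation that beats the Landau-Zener formula at every position completely inverts some weaker crossing.
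\end{abstract}

\maketitle

\section{Introduction}

The usual test for adiabaticity compares the rate of change of a Hamiltonian with the square of its gap. This test is not sufficient \cite{Marzlin}, because weak resonant oscillations can drive transitions \cite{Amin}. For a linear sweep through an avoided crossing it is made precise by the Landau-Zener (LZ) formula \cite{LZ,Review}. When a qubit is tuned past a spurious resonator \cite{Simmonds}, adiabatic following is an error, and the LZ formula offers only one remedy, a faster sweep. The control electronics limit this remedy. An alternative is to add an oscillation, which splits the crossing into interfering photon-assisted transitions \cite{Kayanuma,Wubs}. In this way Chasseur \emph{et al.} \cite{Chasseur} reduced the error below $10^{-5}$ for a gap $\Delta$ and a velocity $8\Delta^2$, using an oscillation of frequency $50\Delta$ and slew rate about $6\times10^3\Delta^2$. A wrong phase of the oscillation raises this error to almost $16\%$. A shorter burst removes the phase sensitivity but must be placed at the crossing, and their numerically optimized pulses are also tuned to one crossing. In each case one has to know where the crossing is.

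Analytic pulse design has since advanced considerably. Exactly solvable sweeps \cite{Barnes} have been joined by exact and perturbative corrections that use only the detuning \cite{LiNori,Heunisch}. These are computed from a given position and gap. Distributions of gaps have been treated with counterdiabatic fields \cite{Theologou}. The closest rigorous results come from ensemble control \cite{LiKhaneja,Robin,Liang}. Robin \emph{et al.} \cite{Robin} prove that a single weak chirped field inverts all two-level systems whose splittings lie in a suitable compact interval. Such a field could undo an adiabatic passage. However, it covers only a bounded window of positions, and its frequency has to run through the splittings in that window.

Here we prove that one pulse can be diabatic for all positions on the real line and for a whole interval of gaps, with arbitrarily low modulation frequency and slew rate. We are not aware of an earlier result of this kind. The construction combines adiabatic passage of Floquet states \cite{Breuer,Hone,Yatsenko,Maeda} with the known fact that a second harmonic breaks the symmetry between positive and negative detuning \cite{Forster}. The two-tone pulse is analyzed in Sec.~\ref{Sec:Slow}. Section~\ref{Sec:Fast} gives a second pulse for any prescribed velocity, and Sec.~\ref{Sec:Limit} shows what no periodic modulation can achieve.

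\section{Engineering Diabaticity}

We consider a crossing with gap $\Delta$ at position $\delta$,
\begin{equation}
\hat H=\frac{D(t)}{2}\hat\sigma_z+\frac{\Delta}{2}\hat\sigma_x,\qquad D(t)=\varepsilon(t)-\delta ,
\end{equation}
with $\hat\sigma_z\ket0=\ket0$. The control is $\varepsilon(t)=vt+f(t)$, where $v>0$ and $f$ is continuously differentiable with period $\tau=2\pi/\Omega$. For a unitary $\hat U$ we write $b(\hat U)=|\bra1\hat U\ket0|$. This amplitude is insensitive to diagonal phase factors and obeys $b(\hat U_1\hat U_2)\le b(\hat U_1)+b(\hat U_2)$. The error of a diabatic passage is
\begin{equation}
P(\delta,\Delta)=\lim_{T\to\infty}b\big(\hat U(T,-T)\big)^2 .
\end{equation}
Without modulation it equals
\begin{equation}\label{Eqn:LZ}
P_{\rm LZ}=1-e^{-\pi\Delta^2/2v}.
\end{equation}
A shift of time turns $\delta$ into a phase $\varphi=\Omega\delta/v$ of the modulation. Thus $P$ has period $v\tau$ in $\delta$, and a bound for all positions is a bound for all values of the phase in Ref.~\cite{Chasseur}.

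We use three estimates on a time interval $[t_1,t_2]$. The letters $C$ and $c$ denote positive constants that may change from line to line. First, suppose that two Hamiltonians satisfy $\hat H-\hat H'=\dot Y+i[\hat H',Y]+Z$. Inserting this into $\hat U'^\dagger\hat U-1=-i\int\hat U'^\dagger(\hat H-\hat H')\hat U\,dt$ and integrating by parts gives
\begin{align}\label{Eqn:Avg}
\|\hat U-\hat U'\|\le{}&\|Y(t_1)\|+\|Y(t_2)\|\notag\\
&+\int\big(\|Z\|+\|Y\|\,\|\hat H-\hat H'\|\big)dt .
\end{align}
Second, take any complex function $w(t)$ and the orthonormal frame whose first vector is proportional to $\ket0+w\ket1$. The off-diagonal element of the Hamiltonian in this frame is $-r/(1+|w|^2)$, where
\begin{equation}
r=i\dot w+Dw-\tfrac{\Delta}{2}(1-w^2).
\end{equation}
Therefore
\begin{equation}\label{Eqn:Ric}
b(\hat U)\le|w(t_1)|+|w(t_2)|+\int|r|\,dt .
\end{equation}
The choice $w=\Delta/2D$ gives $r=O(t^{-2})$ at large $|t|$, so the limit defining $P$ exists. Third, for a Hamiltonian $\mathbf h\cdot\hat{\boldsymbol\sigma}/2$ with $\mathbf h\neq0$, the transition amplitude between instantaneous eigenstates is at most \cite{Jansen}
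\begin{equation}\label{Eqn:Ad}
C\Bigg[\sum_{t=t_1,t_2}\frac{|\dot{\mathbf h}|}{|\mathbf h|^2}
+\int\bigg(\frac{|\ddot{\mathbf h}|}{|\mathbf h|^2}+\frac{|\dot{\mathbf h}|^2}{|\mathbf h|^3}\bigg)dt\Bigg],
\end{equation}
with an absolute constant $C$.

\subsection{A Slow Sweep Augmented by Two Weak Tones\label{Sec:Slow}}

Consider the pulse
\begin{align}\label{Eqn:Pulse}
\varepsilon(t)&=vt+2\Omega\,{\rm Re}\big(ae^{-i\Omega t}+\mu a^2e^{-2i\Omega t}\big),\notag\\
v&=v_0a^{2k}\Omega^2 .
\end{align}
Our main result is the following. \emph{For any $\Omega>0$, any $0<\Delta_1\le\Delta_2$ and any $0<\eta<1$ there are an integer $k\ge2$, a complex number $\mu$ and a constant $v_0>0$ such that, for all sufficiently small $a>0$,}
\begin{equation}\label{Eqn:Main}
P(\delta,\Delta)\le\eta\quad\text{for all }\delta\in\mathbb R,\ \Delta\in[\Delta_1,\Delta_2].
\end{equation}
The amplitude of the modulation and the slew rate $\max|\dot\varepsilon|$ are both $O(a)$, and the highest frequency $2\Omega$ can be chosen freely.

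In the rest of this subsection we set $\Omega=1$ and write $x=vt-\delta$ and $z=e^{-it}$. Then $\hat H=\hat H_0+F\hat\sigma_z/2$ with $\hat H_0=(x\hat\sigma_z+\Delta\hat\sigma_x)/2$ and
\begin{equation}
F=aF_1+a^2F_2,\quad F_1=z+\bar z,\quad F_2=\mu z^2+\bar\mu\bar z^2 .
\end{equation}
The Hamiltonian $\hat H_0$ has real eigenvectors $\ket\pm$ with energies $\pm E/2$, where $E=\sqrt{x^2+\Delta^2}$. The $m$-photon resonances lie at $x=\pm x_m$ with $x_m=\sqrt{m^2-\Delta^2}$. They come in pairs, so passing all members of a pair adiabatically has no net effect. We use the second harmonic to suppress one member of the pair $m=k$. The other member then undoes the transition at the original crossing.

\subsubsection{Effective Hamiltonian}

Fix an integer $m\ge0$ and a compact range of $(x,\Delta)$ on which $|E-m|\le2/3$. At fixed $x$, let $\mathcal K=-i\partial_t+\hat H$ act on $2\pi$-periodic functions \cite{Sambe}. For $a=0$ its eigenvectors are $z^n\ket\pm$, with eigenvalues $\pm E/2-n$. The two columns of $W_0=(z^m\ket+,\ket-)$ have eigenvalues within $1/3$ of $-m/2$. All other eigenvalues are at least $2/3$ away from $-m/2$. For small $a$ the spectral projection $\Pi$ onto this pair is therefore analytic in $(x,\Delta,a)$ \cite{Kato}. Symmetric orthonormalization of the columns of $\Pi W_0$ gives $W=(u_+,u_-)=W_0+O(a)$ and a Hermitian $2\times2$ matrix $K$ with
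\begin{equation}\label{Eqn:KW}
\mathcal KW=WK .
\end{equation}

A term of order $a^j$ in the resolvent expansion of $\Pi$ changes the power of $z$ by at most $j$. Hence the coefficient of $z^n$ in $u_-$ is $O(a^{|n|})$, and $K_{+-}=O(a^m)$. Up to a multiple of the identity,
\begin{equation}\label{Eqn:K}
K=\frac12\begin{pmatrix}d&g\\ \bar g&-d\end{pmatrix},\quad
\begin{aligned}d&=E-m+O(a),\\ g&=a^m\big(\gamma_m+O(a)\big),\end{aligned}
\end{equation}
with $\gamma_0=0$. By analyticity these estimates can be differentiated with respect to $x$.

The matrix $W$ is unitary at every $t$. Indeed, $We^{-iKt}$ solves the Schr\"odinger equation at fixed $x$, so $W^\dagger W=e^{-iKt}Me^{iKt}$ with a constant $M$. This function is $2\pi$-periodic, while the eigenvalues of $K$ differ by less than one. It is therefore constant and equal to its time average, the identity.

Now let $x$ move. In the frame $W$ the exact Hamiltonian is $K-ivW^\dagger\partial_xW$. Up to $O(av)$ the second term is off-diagonal, with $+-$ element $-ive^{imt}\bra+\partial_x\ket-$. Let $Y$ be the off-diagonal Hermitian matrix whose $+-$ element is this expression divided by $iE$. Then Eq.~(\ref{Eqn:Avg}) applies with $\hat H'=K$, $Y=O(v)$ and $Z=O(av+v^2)$. A bounded $x$ interval is traversed in a time $O(1/v)$. On it, $K$ therefore generates the true evolution in the basis $\ket\pm$, up to diagonal phases and an error $O(a)$ that is uniform in $\delta$.

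\subsubsection{Multiphoton Gaps}

We compute $\gamma_m$ at resonance, $E=m\ge1$. Let $\xi_n$ be the coefficient of $a^nz^n$ in $u_-$, and put $\xi(z)=\sum_{n\ge0}\xi_nz^n$. Collecting the terms $a^nz^n$ in the second column of Eq.~(\ref{Eqn:KW}) gives, modulo $z^{m+1}$,
\begin{equation}
\Big[\frac m2-z\partial_z+\hat H_0+\frac{z+\mu z^2}{2}\hat\sigma_z\Big]\xi=\frac{\gamma_m}{2}z^m\ket+ .
\end{equation}
The function $\tilde\xi=e^{z/2+\mu z^2/4}\xi$ obeys the same equation with $\hat\sigma_z/2$ replaced by $\ket0\!\bra0$. The components $q_n=\braket{0|\tilde\xi_n}$ start from $q_{-1}=0$ and $q_0=\braket{0|-}$. For $0<n<m$ they satisfy $q_n=R_n(q_{n-1}+\mu q_{n-2})$, where
\begin{equation}\label{Eqn:R}
R_n=\bra0\big(n-\tfrac m2-\hat H_0\big)^{-1}\ket0=\frac{n-\rho}{n(n-m)}
\end{equation}
and $\rho=(m-x)/2$. Projecting the equation at order $z^m$ onto $\bra+$ gives $\gamma_m=2\braket{+|0}(q_{m-1}+\mu q_{m-2})$. Since $2|\braket{+|0}\braket{0|-}|=\Delta/m$, we obtain
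\begin{equation}\label{Eqn:Q}
|\gamma_m|=\frac{\Delta}{m}|Q_m|,\qquad
Q_m(\rho,\mu)=\sum_{\rm paths}\mu^{j}\prod_nR_n .
\end{equation}
The sum runs over paths from $0$ to $m$ with steps of length one or two. Here $j$ counts the double steps, and $n$ runs over the intermediate points of the path. For example, $Q_1=1$ and $Q_2=\mu-x/2$. For $\mu=0$ and $\Delta\to0$, the gap $a^m|\gamma_m|$ reduces to $\Delta a^m/m!$. This is the leading term of the gap $\Delta J_m(2a)$ in the multi-jump model of Ref.~\cite{Chasseur}.

Almost every complex $\mu$ satisfies
\begin{equation}\label{Eqn:Generic}
Q_m(\rho,\mu)\ne0\quad\text{for all }\rho\in\mathbb R,\ 1\le m<k .
\end{equation}
To see this, view $Q_m$ as a polynomial in $\mu$. Its constant term vanishes only when $\rho$ is an integer between $1$ and $m-1$. In that case its linear coefficient is $\prod_{0<n<m,\,n\ne\rho}R_n\ne0$. Each real $\rho$ thus excludes finitely many $\mu$. The zeros $(\rho,\mu)$ form a real algebraic set of dimension at most one, whose projection onto the $\mu$ plane has measure zero.

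\subsubsection{Two-Jump Model}

Assume $k>\Delta_2$ and Eq.~(\ref{Eqn:Generic}). Write $Q^\pm$ for the values of $Q_k$ at $x=\pm x_k$, and define
\begin{equation}\label{Eqn:Gamma}
\Gamma_\pm=\frac{\pi\Delta^2|Q^\pm|^2}{2v_0kx_k}.
\end{equation}
We show that, as $a\to0$,
\begin{equation}\label{Eqn:TwoJump}
\sqrt P\le\sqrt{\Gamma_+}+e^{-\Gamma_-/2}+o(1),
\end{equation}
uniformly in $\delta\in\mathbb R$ and $\Delta\in[\Delta_1,\Delta_2]$.

By compactness it suffices to consider sequences with $a\to0$, $\Delta\to\Delta_*$ and arbitrary $\delta$. Below, resonances refer to $\Delta_*$. Choose a nonresonant $X\ge4k$. Cut $[-X,X]$ into finitely many short intervals with nonresonant endpoints, each containing at most one resonance. On each of them Eq.~(\ref{Eqn:K}) applies for some $m$. We call an exchange of $\ket+$ and $\ket-$ a flip.

\emph{Intervals without a resonance.} Here $|d|\ge c$ and $g=O(a)$. By Eq.~(\ref{Eqn:Ad}) the flip amplitude is $O(a)$.

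\emph{Resonances with $m<k$.} On a sufficiently short interval, Eq.~(\ref{Eqn:Generic}) gives $|g|\ge ca^m$. The first two $x$ derivatives of $g$ are $O(a^m)$. Since $\partial_x^2E>0$, the function $d$ is convex for small $a$ and has at most two monotone pieces. Consequently
\begin{equation}
\int\frac{(\partial_xd)^2\,dx}{(d^2+|g|^2)^{3/2}}\le Ca^{-2m}.
\end{equation}
The other terms of Eq.~(\ref{Eqn:Ad}) obey the same bound after a factor $v$ is extracted. The nonadiabatic amplitude is thus $O(va^{-2m})=O(a^2)$. Up to $o(1)$, a flip occurs exactly when $E-m$ has opposite signs at the two endpoints. This gives two flips for each $m$ with $\Delta_*<m<k$. A tangential resonance, $m=\Delta_*$, gives none.

\emph{Resonances with $m\ge k$.} Now $d$ has a simple zero $x_0$, with slope tending to $\pm x_m/m$. Put $x=x_0+\sqrt v\,s$, which rescales time by $\sqrt v$. On any bounded range $|s|\le s_0$, the matrix $K/\sqrt v$ converges uniformly to an LZ Hamiltonian with velocity $\pm x_m/m$. Its gap is $|\gamma_k|/\sqrt{v_0}$ for $m=k$ and zero for $m>k$. For $|s|\ge s_0$ we have $|d|\ge c|x-x_0|$. There Eq.~(\ref{Eqn:Ad}) is $O(s_0^{-2}+\sqrt v)$, and the eigenvectors of $K$ are within $O(1/s_0)$ of the basis vectors. Let $a\to0$ and then $s_0\to\infty$. By Eq.~(\ref{Eqn:LZ}), the flip probability tends to $p_\pm=1-e^{-\Gamma_\pm}$ at $\pm x_k$, and to zero for $m>k$.

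\emph{The tails $|x|\ge X$.} These contain infinitely many resonances, which we treat together by Eq.~(\ref{Eqn:Ric}). Take $w=\sum_{j=0}^{2k}a^jw_j(x,t)$ with $w_0=\Delta/(x+E\,{\rm sgn}\,x)$ and $w_{-1}=0$. For $j\ge1$ let $w_j$ be the trigonometric polynomial of degree at most $j$ that solves
\begin{align}
(i\partial_t+E\,{\rm sgn}\,x)w_j={}&-F_1w_{j-1}-F_2w_{j-2}\notag\\
&-\frac\Delta2\sum_{l=1}^{j-1}w_lw_{j-l}.
\end{align}
All Fourier denominators are at least $|x|/2$ in modulus, because $|x|\ge4k$. Induction gives $w_j=O(x^{-2})$ for $j\ge1$ and $\partial_xw_j=O(x^{-2})$ for $j\ge0$. The remaining terms in $r$ are $iv\partial_xw$ and terms of order $a^{2k+1}$ or higher that do not contain $w_0$. Hence $|r|\le Cv/x^2$. The tails contribute at most $C/X$ to the amplitude, with $C$ independent of $X$ and $a$.

We now combine the pieces. Up to $O(1/X)$ and a sign, $\ket0$ is $\ket-$ at $x=-X$ and $\ket+$ at $x=X$. A transition to $\ket1$ thus requires an even number of flips. The resonances with $m<k$ supply an even number, so either both $k$-photon resonances flip or neither does. Therefore
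\begin{equation}
\sqrt P\le\sqrt{p_+p_-}+\sqrt{(1-p_+)(1-p_-)}+\frac CX+o(1).
\end{equation}
Using $p_+\le\Gamma_+$ and letting $X\to\infty$ proves Eq.~(\ref{Eqn:TwoJump}). No phase between the jumps had to be controlled, which is why the position drops out.

\subsubsection{Suppressing One Resonance}

It remains to make $\Gamma_+$ small and $\Gamma_-$ large on the whole interval of gaps. Put $\rho_0=(k-x_k)/2$, so that $0<\rho_0\le\Delta_2^2/2k$. At $x=-x_k$, Eq.~(\ref{Eqn:R}) reads
\begin{equation}\label{Eqn:Rminus}
R_n=\frac1n\Big(1-\frac{\rho_0}{k-n}\Big).
\end{equation}
At $x=x_k$ it is the negative of this expression with $n$ replaced by $k-n$. A path with $j$ double steps has $k-1-j$ intermediate points. Reversing the paths therefore gives
\begin{equation}\label{Eqn:Sym}
Q^+(\mu)=(-1)^{k-1}Q^-(-\mu).
\end{equation}
For a single tone, $\mu=0$, the two resonances are equally strong.

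If $\rho_0$ were zero, $Q^-$ would equal $kB_k(\mu)$, where $B_0=1$, $B_{-1}=0$ and $nB_n=B_{n-1}+\mu B_{n-2}$. The generating function of the $B_n$ is $e^{z+\mu z^2/2}$, so
\begin{equation}
B_k(-\mu)=\frac{\mu^{k/2}}{k!}\,{\rm He}_k\big(\mu^{-1/2}\big),
\end{equation}
with ${\rm He}_k$ the probabilists' Hermite polynomial. For $k\ge2$ it has a positive zero. We can thus choose $\mu_0>0$ with $B_k(-\mu_0)=0$. Define
\begin{equation}
\beta=\frac{\Delta_2^2}{2k}\sum_{n=1}^{k-1}\frac1n ,
\end{equation}
which tends to zero as $k\to\infty$, and take $k$ so large that $\beta<1/2$. By Eq.~(\ref{Eqn:Rminus}), restoring $\rho_0$ multiplies the weight of each path by a factor between $1-\beta$ and $1$. All weights in $B_k(\mu_0)$ are positive. At $\mu=\mu_0$ we therefore have, for every $\Delta\le\Delta_2$,
\begin{equation}
|Q^+|\le\beta kB_k(\mu_0),\qquad|Q^-|\ge(1-\beta)kB_k(\mu_0).
\end{equation}
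By continuity there is a nearby $\mu$ that satisfies Eq.~(\ref{Eqn:Generic}) and $0<\max_\Delta|Q^+|\le2\beta\min_\Delta|Q^-|$.

Let $L=\ln(9/\eta)$ and choose $v_0$ such that $\min_\Delta\Gamma_-=L$. For $k\ge2\Delta_2$, the quantity $x_k$ varies by less than a factor of two over the interval of gaps. Equation~(\ref{Eqn:Gamma}) then gives
\begin{equation}
\max_\Delta\Gamma_+\le8\beta^2L\,(\Delta_2/\Delta_1)^2 .
\end{equation}
This is below $\eta/9$ for large $k$. Equation~(\ref{Eqn:TwoJump}) now yields $\sqrt P\le2\sqrt\eta/3+o(1)$, which proves Eq.~(\ref{Eqn:Main}).

The pulse need not be infinitely long. By the tail estimate, a finite piece of it serves all crossings at a distance of at least $X$ from both ends of the linear ramp, at an additional cost $C/X$ in amplitude.

For a known gap $\Delta<2\Omega$ all parameters are explicit. Take $k=2$ and $\mu=\sqrt{1-\Delta^2/4\Omega^2}$. Then Eq.~(\ref{Eqn:Generic}) holds because $Q_1=1$, and $Q^+=0$, $Q^-=2\mu$. Only one jump remains. In the original units, as $a\to0$ at fixed $v/a^4$,
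\begin{equation}
P(\delta,\Delta)\to\exp\Big(-\frac{\pi\mu a^4\Delta^2}{2v}\Big)
\end{equation}
uniformly in $\delta$. This reverses the trend of Eq.~(\ref{Eqn:LZ}): in this limit the slower sweep is the more diabatic one.

\subsection{Sweeps at a Prescribed Velocity\label{Sec:Fast}}

The two-tone pulse needs a slow sweep. If large modulations are available and the gap is known, this restriction can be removed. \emph{For any $\Delta>0$ and $v>0$ there are smooth modulations $f$ with arbitrarily long periods $\tau$ such that}
\begin{equation}\label{Eqn:Fast}
\sup_\delta P(\delta,\Delta)\le C\tau^{-2/7}\ln\tau,\qquad\max|f|\le C\tau .
\end{equation}
Here and in this subsection $\Delta=1$, and constants depend only on $v$.

\subsubsection{A Staircase with Transparent Steps}

We replace the ramp by a staircase. On each step we switch the effective coupling on and off with the Bessel factor $J_0$, as in coherent destruction of tunneling \cite{Grossmann,Chasseur}. The switching follows the hyperbolic secant of self-induced transparency \cite{Rosen,McCall}. A chirp spreads the unwanted sidebands.

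Let $T_e$ be a large even integer and define
\begin{gather}
T_p=2\pi\big\lceil T_e^{7/5}\big\rceil,\quad\ell=2T_e\ln T_e,\quad\tau=T_p+2\ell,\notag\\
S=v\tau,\qquad V=S/\ell .
\end{gather}
Step $n$ occupies $|t-n\tau|\le\tau/2$ and consists of a plateau of length $T_p$ between two edges of length $\ell$. Let $u=\max(|t-n\tau|-T_p/2,0)$ be the distance from the plateau. On step $n$ we set
\begin{gather}
\varepsilon(t)=nS+\frac{d}{dt}\Big[\chi\sin\frac{Vu^2}{2}\Big],\notag\\
J_0(\chi)=\Lambda\equiv{\rm sech}(u/T_e),
\end{gather}
with $\chi$ between zero and the first zero of $J_0$. As a function of $u/T_e\ge0$, $\chi$ is smooth with bounded first and second derivatives. Thus $f=\varepsilon-vt$ is periodic, $|f|\le CS$, and the total variation of $f$ per period is at most $C\ell S^2$.

We smooth $f$ by convolution over so short a time that its $L^1$ change per period is below $\tau^{-2}$. This increases neither its maximum nor its variation. By periodicity we may assume $|\delta|\le S/2$. Put $n_0=\lceil\tau\rceil$. Equation~(\ref{Eqn:Ric}) with $w=1/2D$ bounds the total amplitude from the steps $|n|>n_0$ by
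\begin{equation}
\frac{C}{n_0S}+C\sum_{n>n_0}\frac{\ell S^2+\tau}{n^2S^2}\le\frac{C\ell}{\tau}.
\end{equation}
On the steps $|n|\le n_0$ we may return to the unsmoothed pulse at a total cost $C/\tau$. We bound their amplitudes separately and add them.

\subsubsection{Sidebands}

Let $D_n=nS-\delta$. In the interaction picture the coupling on step $n$ is, up to a constant phase,
\begin{equation}
\frac12\sum_mJ_m(\chi)e^{i\psi_m},\qquad\psi_m=D_nt+\frac{mVu^2}{2}.
\end{equation}
The terms with $m\ne0$ vanish on the plateau. On an edge, put $y=\dot\psi_m$ and $\omega^2=|m|V=|\dot y|$, and define
\begin{equation}
Y_m=-iJ_m(\chi)e^{i\psi_m}\frac{y}{y^2+\omega^2}.
\end{equation}
Both $J_m(\chi)$ and its time derivative are bounded by $C2^{-|m|}$. With $\Theta=(y^2+\omega^2)^{-1/2}$, differentiation gives
\begin{align}
|Y_m|&\le C2^{-|m|}\Theta,\notag\\
|J_me^{i\psi_m}-\dot Y_m|&\le C2^{-|m|}(\omega^2\Theta^2+\Theta).
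\end{align}
We apply Eq.~(\ref{Eqn:Avg}) with the off-diagonal matrix $Y$ built from $\frac12\sum_{m\neq0}Y_m$, and include the commutator in $Z$. Dropping all sidebands on this edge then costs at most $C\sum_{m\ne0}2^{-|m|}I_{mn}$, where
\begin{equation}
I_{mn}=\max\Theta+\int(\omega^2\Theta^2+\Theta)\,dt .
\end{equation}
Since $y$ is linear in time, for all $n$ we have
\begin{equation}
I_{mn}\le\frac{1+\pi}{\omega}+\frac{2}{\omega^2}\,{\rm arsinh}\frac{\omega\ell}{2}\le\frac{C}{\sqrt V}.
\end{equation}
For $|n|\ge4|m|$ the sideband stays off resonance, $|y|\ge|n|S/2$, and hence $I_{mn}\le C\ell/(|n|S)$. Summing over $m$ and over $|n|\le n_0$ gives a total cost of at most
\begin{equation}\label{Eqn:Side}
C\big(V^{-1/2}+\ell\ln\tau/\tau\big)\le CT_e^{-1/5}\sqrt{\ln T_e}.
\end{equation}

\subsubsection{Carrier}

What remains on step $n$ is the Hamiltonian $(D_n\hat\sigma_z+\Lambda\hat\sigma_x)/2$. For $n\ne0$ its mixing angle rises once and falls once, and never exceeds $1/|D_n|\le2/(|n|S)$. The off-diagonal term in the instantaneous eigenbasis is half the rate of change of this angle. These steps therefore contribute at most $C\ln\tau/\tau$ in total.

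On step $n=0$ the detuning $D_0$ can be arbitrarily small. We extend both edges to infinity, which costs at most $2T_ee^{-\ell/T_e}=2/T_e$. Without the plateau this is the Rosen-Zener pulse. Its transition probability \cite{Rosen}
\begin{equation}
\sin^2(\pi T_e/2)\,{\rm sech}^2(\pi D_0T_e/2)
\end{equation}
vanishes for all $D_0$, because $T_e$ is even. The plateau is a rotation by the angle $T_p\sqrt{1+D_0^2}$, and $T_p$ is a multiple of $2\pi$. Its propagator is thus within $T_pD_0^2/4$ of $\pm1$, so that $b\le T_pD_0^2/4$.

For $D_0\neq0$ we can also use Eq.~(\ref{Eqn:Ad}). The plateau does not contribute to it. On the edges $|\dot\Lambda|\le\Lambda/T_e$ and $|\ddot\Lambda|\le\Lambda/T_e^2$, so
\begin{equation}
b\le\frac{C}{T_e^2}\int_0^\infty\frac{\Lambda\,du}{\Lambda^2+D_0^2}
=\frac{C\pi}{2T_e|D_0|\sqrt{1+D_0^2}} .
\end{equation}
The smaller of the two bounds is at most $C(T_p/T_e^2)^{1/3}\le CT_e^{-1/5}$. All contributions are therefore bounded by the right side of Eq.~(\ref{Eqn:Side}). Since $\tau$ is of order $T_e^{7/5}$, squaring proves Eq.~(\ref{Eqn:Fast}).

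\section{Limits for an Unknown Gap\label{Sec:Limit}}

Both constructions need a lower bound on the gap. This is unavoidable. \emph{Let $v>0$ and let $f$ be any continuously differentiable periodic modulation. If $P(\delta,\Delta_2)<P_{\rm LZ}(\Delta_2)$ for all $\delta$, then $P(\delta,\Delta)=1$ for some $\delta$ and some $\Delta<\Delta_2$.} In particular,
\begin{equation}\label{Eqn:Minimax}
\min_f\ \sup_{\delta\in\mathbb R,\ 0<\Delta\le\Delta_2}P(\delta,\Delta)=1-e^{-\pi\Delta_2^2/2v},
\end{equation}
and the minimum is attained by the linear sweep. The proof continues the survival amplitude to complex $\delta$, as in Zakharov-Shabat scattering theory \cite{ZS}.

\subsection{Analytic Survival Amplitude}

Write the state as $e^{-\frac i2\int D\,dt}(\alpha,\nu)$. Then
\begin{equation}
\dot\alpha=-\tfrac{i\Delta}{2}\nu,\qquad\dot\nu=iD\nu-\tfrac{i\Delta}{2}\alpha .
\end{equation}
We allow $\delta$ to be complex with $\kappa=-{\rm Im}\,\delta\ge0$, so that $|\alpha|^2+|\nu|^2$ does not increase. Let $A_T=\alpha(T)$ for the solution starting from $(1,0)$ at time $-T$. With $w=\Delta/2D$, the variables $\tilde\alpha=\alpha+w\nu$ and $\tilde\nu=\nu-w\alpha$ satisfy
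\begin{align}\label{Eqn:Diag}
\dot{\tilde\alpha}&=-\frac{i\Delta^2}{4D}\tilde\alpha+O(|D|^{-2}),\notag\\
\dot{\tilde\nu}&=i\Big(D+\frac{\Delta^2}{4D}\Big)\tilde\nu+O(|D|^{-2}),
\end{align}
uniformly for $0\le\Delta\le\Delta_2$.

For bounded $\delta$ we have $1/D=1/vt+O(t^{-2})$. The evolutions over $[T,T']$ and $[-T',-T]$ are therefore diagonal up to $O(1/T)$. They multiply the first component by $(T'/T)^{-i\Delta^2/4v}$ and by its inverse, respectively. Hence $A_{T'}=A_T+O(1/T)$, and $A_T$ converges locally uniformly to a function $A(\delta,\Delta)$. This function is continuous, is holomorphic in $\delta$ for $\kappa>0$, and obeys $|A|^2=1-P$ for real $\delta$. Moving both endpoints by $\tau$ changes $A_T$ by $O(1/T)$, so $A$ has period $v\tau$ in $\delta$. It is thus a function of $\zeta=e^{-2\pi i\delta/v\tau}$ on $0<|\zeta|\le1$.

For large $\kappa$, Eq.~(\ref{Eqn:Diag}) holds at all times and $\int|D|^{-2}dt=O(1/\kappa)$. Moreover, $\int_{-T}^Tdt/D$ tends to $-i\pi/v+O(1/\kappa)$. Integrating the first equation gives
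\begin{equation}\label{Eqn:Center}
A=e^{-\pi\Delta^2/4v}+O(1/\kappa).
\end{equation}
For $f=0$ this reflects the known independence of the LZ survival probability from the decay rate of the other level \cite{Akulin}. By Eq.~(\ref{Eqn:Center}), $A$ extends holomorphically to $\zeta=0$, where it takes the LZ value.

\subsection{Optimality of the Linear Sweep}

Suppose that $P<P_{\rm LZ}$ at $\Delta_2$ for all real $\delta$. Then $|A|$ is larger everywhere on the unit circle than at its center. By the minimum modulus principle, $A$ has a zero inside the disk. Its winding number along the circle is therefore positive at $\Delta=\Delta_2$. At $\Delta=0$ we have $A=1$, and the winding number is zero. It can change only if $A$ vanishes on the circle for some intermediate $\Delta$. At that point $P=1$, which proves the claim and Eq.~(\ref{Eqn:Minimax}).

\section{Conclusion}

We have proved that a periodically modulated sweep can pass an avoided crossing diabatically without any knowledge of its position. Two weak tones of arbitrarily low frequency suffice for a whole interval of gaps if the sweep is slow. For a known gap, a strong modulation achieves the same at any mean velocity. If the gap may be arbitrarily small, the linear sweep is optimal in the worst case.

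These results concern populations; the relative phase of the two states is not controlled. They are asymptotic and assume coherent evolution. The duration of the two-tone pulse grows as $a^{-2k}$, and $k$ becomes large at low frequency, so we make no claim that it is practical in that limit. Whether an interval of gaps can be covered at an arbitrary prescribed velocity remains open.

\end{document}
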